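# Ordering of Nonconserved Heisenberg Spins — The Torque is Exactly Marginal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reexamine the phase ordering of a nonconserved Heisenberg magnet whose spins both precess and relax, with a ratio $g$ of the two rates. The torque has been held to be irrelevant at late times. For quenches to zero temperature we prove that this is incompatible with the accepted growth law $L\sim t^{1/2}$. Given that law, $g$ survives unrenormalized in the scaling state, a three-spin chirality persists, and correlations of at most four spins determine $g$. Expansions for two $SU(M)$ versions of the magnet give the $g$ dependence of the scaling function in one, and a continuously varying autocorrelation exponent in the other. At $T_c$ we prove, without an $\epsilon$-expansion, that the torque cannot change the dynamic exponent.

## I. Introduction

A magnet cooled suddenly below its ordering temperature orders first on short scales. The ordered regions then grow, and at late times their pattern is statistically self similar, with one length $L(t)\sim t^{1/z}$ [1]. The equal-time correlator tends to a function $f(r/L)$, and the overlap with the initial state decays as $L^{-\lambda}$. A coupling is irrelevant if it drops out of the scaled correlation functions, apart from a change in the units of length and time.

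Most of this theory concerns purely relaxational dynamics, but real spins also precess about their molecular field. Das and Rao [2,3] added this torque to the nonconserved Heisenberg model. Their simulations at $T=0$ gave $z=2$, with little change in $f$ or $\lambda$ for $g\le2$. The torque also dropped out of Mazenko's gaussian closure [4], and they concluded that it is irrelevant. At $T_c$ they reached the same conclusion by power counting to ${\cal O}(\epsilon^2)$. For conserved spins they found a relevant torque and a nonzero three-spin correlator [5]. Precession has since been included in simulations of other ordering systems [6]. We know of no revision of the conclusion for the nonconserved isotropic magnet.

In this paper we show that at $T=0$ the torque is exactly marginal, so that each $g$ has its own scaling state. Section II describes the model and derives two exact relations. Sections III A and III B prove the main result, assuming the growth law found in Ref. [2], and locate the failure of the closure. Section III C derives a sum rule for the two-time correlator under one further hypothesis. Sections III D and III E treat $f$ and $\lambda$ by formal large-$M$ expansions. Section IV gives a nonperturbative bound at $T_c$.

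## II. The Heisenberg Magnet with Damping and Precession

In the dimensionless variables of Ref. [2], the three-component order parameter obeys, at $T=0$,

$$
\partial_t\vec\phi=\vec h+g\,\vec\phi\times\vec h,\qquad \vec h=\nabla^2\vec\phi+u\,\vec\phi,\qquad u=1-|\vec\phi|^2 . \tag{1}
$$

We work in infinite $d$-dimensional space, with $d=3$ the physical case. Angular brackets denote averages over a translation invariant ensemble of solutions with $|\vec\phi|\le1$, a bound preserved by the maximum principle. As usual, the solutions are taken to be regular enough for integration by parts inside averages. The free-energy density then satisfies

$$
E=\tfrac12\langle|\nabla\vec\phi|^2\rangle+\tfrac14\langle u^2\rangle,\qquad \frac{dE}{dt}=-\langle|\vec h|^2\rangle . \tag{2}
$$

For the first relation, take the cross product of Eq. (1) with $\vec\phi$ and add $g$ times Eq. (1):

$$
\vec\phi\times\partial_t\vec\phi+g\,\partial_t\vec\phi=(1+g^2)\,\vec\phi\times\vec h+g\,[\,u\vec h+(\vec\phi\cdot\vec h)\vec\phi\,].
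$$

Since $\vec\phi\times\vec h=\partial_i(\vec\phi\times\partial_i\vec\phi)$ and $\vec\phi\cdot\vec h=-\partial_tu/2$, this is

$$
\vec\phi\times\partial_t\vec\phi+g\,\partial_t\vec\phi-(1+g^2)\,\partial_i(\vec\phi\times\partial_i\vec\phi)
=g\left[u\left(\vec h+\tfrac12\partial_t\vec\phi\right)-\tfrac12\partial_t(u\vec\phi)\right]. \tag{3}
$$

Equation (3) holds everywhere, including the defect cores.

The second relation limits the speed of ordering. Let $G=e^{a\nabla^2}$ and $\Phi_a(t)=\langle\vec\phi\cdot G\vec\phi\rangle$. The operator $G$ is a positive contraction and $|G\vec\phi|\le1$, so

$$
\tfrac12\partial_t\Phi_a=-\langle\partial_i\vec\phi\cdot G\partial_i\vec\phi\rangle+\langle u\,\vec\phi\cdot G\vec\phi\rangle-g\langle G\partial_i\vec\phi\cdot\vec\phi\times\partial_i\vec\phi\rangle\le\langle u\rangle+|g|\langle|\nabla\vec\phi|^2\rangle .
$$

Subtracting $\tfrac12\partial_t\Phi_0=\langle u\rangle-\langle u^2\rangle-\langle|\nabla\vec\phi|^2\rangle$ gives

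$$
\partial_t(\Phi_a-\Phi_0)\le4(2+|g|)\,E . \tag{4}
$$

## III. Ordering Dynamics: Quenches to Zero Temperature

Writing $1$ for $({\bf r}_1,t_1)$ and so on, we define

$$
C(12)=\langle\vec\phi(1)\cdot\vec\phi(2)\rangle,\qquad \chi(123)=\langle\vec\phi(1)\cdot\vec\phi(2)\times\vec\phi(3)\rangle ,
$$

and denote the equal-time correlator by $C({\bf r},t)$. We use the growth law $z=2$ in the following weak form.

**(H1)** At late times $E(t)\le K/t$, where $K$ may depend on $g$.

**(H2)** For some ${\bf x}_0$, $\ \limsup_{t\to\infty}C({\bf x}_0\sqrt t,t)<1$.

The first says that $L$ grows at least as fast as $t^{1/2}$, and the second that it grows no faster. They correspond to the two measurements of $z$ in Ref. [2], with the potential energy included in $E$. We do not derive them. Nothing is assumed about the defects or the form of the probability distribution.

### A. The Scaling State

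We first show that scaling limits exist and find the equation they obey. The passage to the limit is the one used by Chen, and by Alouges and Soyeur, to construct weak solutions for spins of fixed length [7].

Let $\vec\phi_b({\bf r},t)=\vec\phi(b{\bf r},b^2t)$, define $u_b$ likewise, and let $\vec h_b=b^2\vec h(b{\bf r},b^2t)$. For $t>0$ and large $b$, (H1) and Eq. (2) give

$$
\langle|\nabla\vec\phi_b|^2\rangle\le\frac{2K}{t},\qquad
\langle u_b^2\rangle\le\frac{4K}{b^2t},\qquad
\int_t^\infty\!\langle|\vec h_b|^2\rangle\,dt'\le\frac Kt . \tag{5}
$$

Also $|\partial_t\vec\phi_b|^2\le(1+g^2)|\vec h_b|^2$. The mean square $H^1$ norm of $\vec\phi_b$ is therefore bounded on every compact space-time region with $t>0$. By Rellich's theorem and Markov's inequality, the distributions of $\vec\phi_b$ are tight in $L^2_{\rm loc}$.

Every sequence $b\to\infty$ thus has a subsequence along which $\vec\phi_b$ converges in distribution to a random field $\vec n$. We call any such limit a *scaling state*. If dynamical scaling holds there is only one. The bounds (5) make the correlation functions equicontinuous, so these converge locally uniformly.

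By Skorokhod's theorem we may realize the convergence almost surely on one probability space. Because $|\vec\phi_b|\le1$, it is then strong in mean square on compact regions. The first derivatives converge weakly. A product of one strongly and one weakly convergent factor converges weakly, so $\vec\phi_b\times\partial\vec\phi_b\to\vec n\times\partial\vec n$.

Equation (3) keeps its form under the rescaling. Integrated against a smooth function of compact support, its right side has mean modulus ${\cal O}(1/b)$, by Eq. (5) and the Schwarz inequality. Hence $|\vec n|=1$ and, in the sense of distributions,

$$
\vec n\times\partial_t\vec n+g\,\partial_t\vec n=D\,\partial_i(\vec n\times\partial_i\vec n),\qquad D=1+g^2 . \tag{6}
$$

This is the Landau-Lifshitz-Gilbert equation with the *bare* value of $g$. Neither the cores nor their annihilation can renormalize it.

A scaling state is never static. If $\partial_t\vec n$ vanished almost surely, $\langle|\nabla\vec n|^2\rangle$ would be independent of time. It is at most $2K/t$, so it would be zero. Then $\vec n$ would be uniform, contradicting (H2).

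Now let $\vec n'$ be a scaling state for a torque $g'$, expressed in arbitrary units of length and time. It obeys Eq. (6) with $g'$ and some $D'>0$. Suppose that its correlation functions of two, three and four spins equal those of $\vec n$.

Integrate the difference of the two sides of Eq. (6), with coefficients $g$ and $D$, against a test function. Replacing derivatives by difference quotients shows that the result is a mean square limit of quadratic polynomials in the field. Its mean square is therefore fixed by these correlation functions. It vanishes for $\vec n$, and so it vanishes for $\vec n'$.

Thus $\vec n'$ obeys both equations. Eliminating the spatial derivatives,

$$
(D'-D)\,\vec n'\times\partial_t\vec n'+(D'g-Dg')\,\partial_t\vec n'=0 .
$$

The vectors $\vec n'\times\partial_t\vec n'$ and $\partial_t\vec n'$ are orthogonal and of equal length, and they do not vanish identically. It follows that $D'=D$ and $g'=g$.

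We have proved our main result. *Under (H1) and (H2), scaling states belonging to different values of $g$ differ in a correlation function of at most four spins, whatever the units of length and time.* In particular, no nonzero torque flows to the fixed point $g=0$.

### B. Chirality and the Mazenko Closure Scheme

We next identify a correlator that distinguishes $g\ne0$ from $g=0$. Without the torque, Eq. (1) is invariant under $\vec\phi\to-\vec\phi$, so $\chi$ vanishes after a symmetric quench.

Multiplying Eq. (6) by $\vec n(2)$ and averaging gives the exact law

$$
g\,\frac{\partial C(12)}{\partial t_1}=(1+g^2)\frac{\partial}{\partial r_{1i}}\langle\vec n(2)\cdot\vec n(1)\times\partial_i\vec n(1)\rangle-\langle\vec n(2)\cdot\vec n(1)\times\partial_t\vec n(1)\rangle . \tag{7}
$$

Each average on the right is a limit of difference quotients of $\chi$. If $g\neq0$ and $\chi$ vanished identically in a scaling state, $C(12)$ would not depend on $t_1$. Then $\langle\vec n({\bf r},t_1)\cdot\vec n({\bf r},t_2)\rangle=1$ and the state would be static, which we have excluded.

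*For every $g\ne0$, therefore, there are a number $\delta>0$ and a compact region of scaled space-time in which $\max|\chi|\ge\delta$ for all sufficiently large $b$.* Otherwise we could let the regions grow and $\delta\to0$ along a sequence $b\to\infty$, and obtain a scaling state with $\chi\equiv0$.

The Mazenko scheme takes $\vec\phi$ to be an odd function of a centred gaussian field, so it sets $\chi=0$ from the outset. Applied to Eq. (1), this removes the torque. Applied to Eq. (7), it stops the coarsening. No closure that is even under spin reversal can describe the scaling state exactly when $g\ne0$.

The numerical tests of Ref. [2] could not have detected this asymmetry, because they examined one- and two-point distributions. Any two vectors are reversed by a rotation through $\pi$ about their common normal. In a rotation invariant ensemble, those distributions are therefore even for every $g$.

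### C. A Sum Rule for the Two-Time Correlator

The torque can also be read from $C(12)$ alone. Suppose that $C(12)$ tends to a scaling form $F({\bf x},s)$, with ${\bf x}=({\bf r}_2-{\bf r}_1)/\sqrt{t_1}$ and $s=t_2/t_1$. Let $f({\bf x})=F({\bf x},1)$, and define $e$ and $A$ by

$$
e=-\nabla^2f(0),\qquad 1-F(0,s)\simeq\tfrac12A\,(s-1)^2\quad(s\to1).
$$

Then $\langle|\nabla\vec n|^2\rangle=e/t$ and $\langle|\partial_t\vec n|^2\rangle=A/t^2$. In this subsection only, we add the following hypothesis.

**(H3)** As $t\to\infty$, $\ 2tE\to e$ and $t^2\langle|\partial_t\vec\phi|^2\rangle\to A$.

This says that the core scale carries no finite share of the energy or of the dissipation. It is the standard picture for order parameters with more than two components [8].

Under (H3) the norms of $\partial_t\vec\phi_b$ converge to the norm of the weak limit, so the convergence is strong. From Eq. (1),

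$$
|\vec h_b|^2=\frac{|\partial_t\vec\phi_b|^2+g^2(\vec\phi_b\cdot\partial_t\vec\phi_b)^2}{1+g^2|\vec\phi_b|^2}\ \longrightarrow\ \frac{|\partial_t\vec n|^2}{1+g^2}
$$

in the mean. Integrating Eq. (2) between the scaled times $1$ and $2$ gives $e/4=A/[2(1+g^2)]$, or

$$
\frac{2A}{e}=1+g^2 . \tag{8}
$$

Thus $F$ determines $g^2$, whereas the closure gives the same $F$ for all $g$. If $f$ is unchanged between $g=0$ and $g=2$, as reported in Ref. [2], then $A$ must increase fivefold.

A $g$-dependent unit of length cannot remove this dependence. In the scaling limit $\Phi_a(t)\to\Psi(a/t)$, where $\Psi$ is a gaussian average of $f$. Put $\sigma=\max_y[-y\Psi'(y)]$, which is positive by (H2). Equation (4) gives $\sigma\le2(2+|g|)e$, and hence

$$
\frac A\sigma\ge\frac{1+g^2}{4(2+|g|)} . \tag{9}
$$

The left side depends only on the shape of $F$, and the right side is unbounded in $g$.

### D. The Equal-Time Scaling Function

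To see why the simulations showed so little effect, we solve a large-$M$ version of Eq. (1) to order $g^2$. Let $\vec\phi$ have $N=M^2-1$ components, and put $(\vec\phi\times\vec h)_a=J_{abc}\phi_bh_c$. Here $J_{abc}$ are the structure constants of $su(M)$, normalized by $J_{acd}J_{bcd}=(N-1)\delta_{ab}$. The case $M=2$ is the Heisenberg magnet.

As $M\to\infty$, $u$ may be replaced by its mean $\mu(t)$ [1]. Let $S_k$ be the structure factor, and write the equal-time three-spin correlator as $J_{abc}\Theta/N^2$, with wave vectors ${\bf k}+{\bf p}+{\bf q}=0$. The function $\Theta$ is totally antisymmetric. With $\int_{\bf p}=\int d^dp/(2\pi)^d$,

$$
\partial_tS_k=2(\mu-k^2)S_k+{\cal T}_k,\qquad {\cal T}_k=g\int_{\bf p}(p^2-q^2)\,\Theta , \tag{10}
$$

$$
\partial_t\Theta=(3\mu-k^2-p^2-q^2)\Theta+g\,[(p^2-q^2)S_pS_q+{\rm cyclic}]+{\cal O}(g^3). \tag{11}
$$

These have the structure of the quasinormal equations of turbulence [9]. Here the factorization is controlled, since the field is gaussian at $g=0$.

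In the scaling regime write $\int_{\bf k}k^{2j}S_k=m_j/t^j$, with $m_0=1$. The cyclic sums of $p^2-q^2$ and of $k^2(p^2-q^2)$ vanish, so $\int_{\bf k}{\cal T}_k=\int_{\bf k}k^2{\cal T}_k=0$. The first of these gives $\mu=m_1/t$.

Since ${\cal T}_0=0$, we have $S_0\propto t^{2m_1}$, and the scaling $S_0\propto t^{d/2}$ fixes $m_1=d/4$. A small uniform magnetization then grows as $t^{d/4}$. In general it grows as $L^{d-\lambda}$ [10], so $\lambda=d/2$. The next two moments of Eq. (10) give

$$
m_2=\frac{d(d+2)}{16},\qquad m_3=\frac{d(d+2)(d+4)}{64}+\frac12\int_{\bf k}k^4{\cal T}_k\Big|_{t=1}.
$$

We integrate Eq. (11) using the $g=0$ solution $S_k=(8\pi t)^{d/2}e^{-2k^2t}$. The cyclic sum of $k^4(p^2-q^2)$ is $(p^2-q^2)(k^2-p^2)(k^2-q^2)$. With ${\bf l}=({\bf p}-{\bf q})/2$, we obtain

$$
\int_{\bf k}k^4{\cal T}_k=g^2\!\int_0^1\!ds\,\frac{(8\pi s)^d}{s^{3d/4}}\int_{{\bf k},{\bf l}}4({\bf k}\cdot{\bf l})^2\left[\left(\tfrac34k^2-l^2\right)^2-({\bf k}\cdot{\bf l})^2\right]e^{-k^2/2\alpha-l^2/2\beta},
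$$

where $\alpha=1/(3-s)$ and $\beta=1/[4(1+s)]$. The gaussian integral equals

$$
4d(d+2)(d+4)\,\alpha\beta\left(\tfrac34\alpha-\beta\right)^2\frac{(\alpha\beta)^{d/2}}{(2\pi)^d},
$$

and $\tfrac34\alpha-\beta=4s\alpha\beta$. Converting the moments into Taylor coefficients gives

$$
f(x)=1-\frac{x^2}{8}+\frac{x^4}{128}-\left[1+\tfrac12I_d\,g^2+{\cal O}(g^4)\right]\frac{x^6}{3072}+\cdots, \tag{12}
$$

$$
I_d=\int_0^1ds\;s^{2+d/4}\left[\frac{4}{(3-s)(1+s)}\right]^{3+d/2}>0 .
$$

The $x^2$ term fixes the unit of length, so *the shape of $f$ depends on $g$*. However, $z$, $\lambda$, the amplitude of the energy and the terms through $x^4$ are all unchanged at $M=\infty$. The quantities measured in Ref. [2] are thus insensitive probes of the torque in this limit.

### E. The Autocorrelation Exponent

An exactly marginal coupling can produce continuously varying exponents. We show that this happens in a second $SU(M)$ model, in which the spin is restricted to the coherent states $ww^\dagger/w^\dagger w$, with $w\in{\mathbb C}^M$. The damped precession is

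$$
\partial_tw=\kappa\,(\nabla^2w-2\,{\bf a}\cdot\nabla w),\qquad {\bf a}=\frac{w^\dagger\nabla w}{w^\dagger w},\qquad\kappa=1+ig . \tag{13}
$$

For $M=2$, the ratio $w_2/w_1$ obeys the stereographic form of Eq. (6) [11]. We take $d>2$ and a gaussian initial $w$ with short-ranged correlations.

The field ${\bf a}$ is of order $M^{-1/2}$, so Eq. (13) is linear at $M=\infty$. The spin correlator is then the squared modulus of the normalized correlator of $w$:

$$
F(x,s)=\left(\frac{4s}{\Delta}\right)^{d/2}e^{-(1+s)x^2/2\Delta},\qquad\Delta=4s+(1+g^2)(s-1)^2 . \tag{14}
$$

This has $e=d/2$ and $A=d(1+g^2)/4$, in agreement with Eq. (8), and $\lambda=d$. The next order, derived in Appendix A, is

$$
\lambda=d-\frac{2\,c(d,g)}{M}+{\cal O}(M^{-2}),\qquad
c(d,g)\simeq\begin{cases}1+g^2,&d\to\infty,\\[2pt] c_d\,|g|,&|g|\to\infty,\end{cases} \tag{15}
$$

where $c_d>0$ for every $d>2$. Thus *$\lambda$ varies continuously with the torque*, in three dimensions as well. This ensemble has no hedgehogs at large $M$, so Eq. (15) should not be used as a numerical estimate for $M=2$.

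## IV. Ordering Dynamics: Quenches to the Critical Point

We now show that the torque cannot change the dynamic exponent at $T_c$. Put Eq. (1) on a finite periodic lattice, of any size and spacing, and restore the noise. Writing $\vec\partial_j=\partial/\partial\vec\phi_j$, the generator is

$$
{\cal L}=-H+g\sum_j(\vec\phi_j\times\vec h_j)\cdot\vec\partial_j,\qquad H=-\sum_j(T\vec\partial_j+\vec h_j)\cdot\vec\partial_j .
$$

In this section brackets denote Gibbs averages. For an observable $O$ of zero mean and unit variance, and $s>0$, define

$$
\tau_g(s)=\int_0^\infty dt\,e^{-st}\langle O(t)O(0)\rangle=\langle O\,(s-{\cal L})^{-1}O\rangle .
$$

For smooth functions $v,w$ of compact support, integration by parts gives

$$
\langle v\,(s-{\cal L})w\rangle=s\langle vw\rangle+T\sum_j\langle\vec\partial_jw\cdot(\vec\partial_jv+g\,\vec\phi_j\times\vec\partial_jv)\rangle . \tag{16}
$$

The squared length of the last factor is at most $(1+g^2|\vec\phi_j|^2)|\vec\partial_jv|^2$. For bounded spins this would give the usual sector condition [12], but thermal noise makes the spins unbounded.

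The quartic term of the free energy supplies the missing control. If ${\cal F}''$ is the Hessian of the free energy, the Bochner identity [13] reads

$$
\langle(Hv)^2\rangle=T^2\langle|\partial\partial v|^2\rangle+T\langle\partial v\cdot{\cal F}''\partial v\rangle .
$$

The exchange part of ${\cal F}''$ is nonnegative. Its on-site part is $(|\vec\phi_j|^2-1){\bf 1}+2\vec\phi_j\vec\phi_j^{\,\rm T}$. Hence

$$
T\sum_j\langle|\vec\phi_j|^2|\vec\partial_jv|^2\rangle\le\langle v\,(H+H^2)v\rangle .
$$

The Schwarz inequality applied to Eq. (16) now gives

$$
\langle v\,(s-{\cal L})w\rangle^2\le\langle w\,(s+H)w\rangle\,\langle v\,{\cal K}v\rangle,\qquad{\cal K}=(1+g^2)(s+H)(1+H), \tag{17}
$$

where we used $s+H+g^2(H+H^2)\le{\cal K}$.

Equation (17) extends to $w$ in the domain of ${\cal L}$ and $v$ in the domain of $H$, because the smooth functions of compact support are a core for every $g$. To check this, let $v\in L^2$ solve $(s-{\cal L}^\dagger)v=0$. Take a cutoff $\zeta$ that depends only on $\sum_j|\vec\phi_j|^2$, which the torque conserves. Multiplying by $\zeta^2v$ gives $s\langle\zeta^2v^2\rangle\le T\langle|\partial\zeta|^2v^2\rangle$, and removing the cutoff shows that $v=0$.

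Choose $w=(s-{\cal L})^{-1}O$. By Eq. (16), $\tau_g=\langle Ow\rangle=\langle w(s+H)w\rangle$. The Schwarz inequality then gives $\tau_g^2\le\tau_0\tau_g$, which is the known upper bound for nonreversible diffusions [14].

For the lower bound, put $v={\cal K}^{-1}O$ in Eq. (17). This gives $\tau_g\ge\langle O\,{\cal K}^{-1}O\rangle$. Since $[(s+H)(1+H)]^{-1}\ge(s+H)^{-1}-1$, we conclude that

$$
\frac{\tau_0(s)-1}{1+g^2}\ \le\ \tau_g(s)\ \le\ \tau_0(s). \tag{18}
$$

This holds for every observable, temperature, dimension and lattice size. Letting $s\to0$ gives the same bounds for the integrated autocorrelation time. At $T_c$ that time diverges for the magnetization as the power $z$ of the system size. *The critical exponent $z$ is therefore exactly independent of $g$.*

In the standard scaling theory, the same $z$ governs the growth of correlations after a critical quench [15]. Equation (18) makes no statement about the critical autocorrelation exponent.

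## V. Conclusions

At zero temperature, the growth law $L\sim t^{1/2}$ and the irrelevance of the torque cannot both hold. Given the growth law, the nonconserved Heisenberg magnet has distinct scaling states labelled by the bare $g$, and all those with $g\ne0$ are chiral. If the cores carry no finite share of the energy or the dissipation, the two-time correlator also obeys the sum rule (8), which can be tested with no adjustable parameter. At $T_c$ the torque leaves $z$ unchanged in any dimension.

We have obtained the separate $g$ dependences of $f$ and of $\lambda$ only within large-$M$ expansions. Their values for $M=2$ remain open, as does a derivation of (H1) and (H2) from random initial conditions.

## Appendix A

In this Appendix we derive Eq. (15). The expansion is analogous to that of Newman and Bray for the $O(n)$ model [16]. We write $\nu=d/2$ and $\bar\kappa=1-ig$, and $x$ now stands for $k^2t$.

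Give the initial components $w_\alpha$ variances proportional to weights $\rho_\alpha={\cal O}(1/M)$, with $\sum_\alpha\rho_\alpha=1$. Unequal weights produce a uniform magnetization $\langle|w_\alpha|^2/w^\dagger w\rangle-1/M$, which grows as $t^{(d-\lambda)/2}$ while it is small [10].

Split ${\bf a}$ into its value in the absence of component $\alpha$ and a remainder $\delta{\bf a}$. The first part is independent of $w_\alpha$, and to order $1/M$ it affects all components alike. The remainder is bilinear in $w_\alpha$ and is needed only to first order. Its mean vanishes by isotropy, which leaves the exchange contraction.

A logarithm of the final time arises when this contraction acts at much earlier times. The modes that survive to the final time are then effectively uniform. It is therefore enough to follow a small constant $\omega$ added to $w_\alpha$:

$$
\partial_t\omega=-2\kappa\langle\delta{\bf a}\cdot\nabla w_\alpha\rangle,\qquad t\,\partial_t\ln|\omega|^2\equiv c\,\rho_\alpha . \tag{A1}
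$$

The normalized weights become $\rho_\alpha[1+c(\rho_\alpha-\sum_\beta\rho_\beta^2)\ln t]$. Linearizing about $1/M$ and exponentiating the logarithm gives a growth $t^{c/M}$, so $\lambda=d-2c/M$.

**The integral equations.** The constant $\omega$ adds $\omega\nabla w_\alpha^*/Z(t)$ to ${\bf a}^*$, where $Z(t)=\langle w^\dagger w\rangle\propto t^{-\nu}$. For a Fourier component $w_\alpha^*=\xi^*e^{i{\bf k}\cdot{\bf r}-\bar\kappa x}$, write the parts of $\delta{\bf a}$ and $\delta{\bf a}^*$ proportional to $\omega\xi^*$ as

$$
(\delta{\bf a},\delta{\bf a}^*)=\frac{i{\bf k}\,\omega\,\xi^*e^{i{\bf k}\cdot{\bf r}}}{Z(1/k^2)}\,\big(U(x),V(x)\big).
$$

The direct contribution to $V$ is $V_0=x^\nu e^{-\bar\kappa x}$.

The other components screen this source. By Eq. (13), a longitudinal field of amplitude $U$ scatters a mode ${\bf p}$ into ${\bf p}+{\bf k}$ with relative amplitude

$$
-2i\kappa\,p_\parallel\int_0^tdt'\,U(k^2t')\,e^{-\kappa(t-t')(k^2+2kp_\parallel)} .
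$$

This contributes to $U$ with a factor $i(p_\parallel+k)$, and to $V$ with a factor $-ip_\parallel$. We average over $p_\parallel$, which is gaussian with variance $1/4t$, and add the conjugate process. With $t'=t(1-y)$ and $Q=\kappa xy-\kappa^2xy^2/2$, the result is

$$
U={\cal A}U-\bar{\cal B}V,\qquad V=V_0+\bar{\cal A}V-{\cal B}U, \tag{A2}
$$

$$
({\cal A}U)(x)=\frac\kappa2\int_0^1dy\,(1-2Q)\,e^{-Q}\,U(x-xy),
$$

$$
({\cal B}U)(x)=\frac\kappa2\int_0^1dy\,(1+\kappa^2xy^2)\,e^{-Q}\,U(x-xy).
$$

A bar means $\kappa\to\bar\kappa$. As a check, $U=e^{-\kappa x}$, $V=-e^{-\bar\kappa x}$ solves the homogeneous equations, as required by the freedom to change the phase of $w$. We need the solution of Eq. (A2) that vanishes at $x=0$. Inserting it in Eq. (A1) and integrating over ${\bf k}$ gives

$$
c=-\frac{2^{\nu+2}}{\Gamma(\nu)}\,{\rm Re}\left[\kappa\int_0^\infty dx\,e^{-\kappa x}U(x)\right]. \tag{A3}
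$$

**Large $d$.** Since ${\rm Re}\,Q\ge xy/2$, both kernels are bounded by a constant that depends only on $g$. Use the norm $\|U\|=\int_0^\infty\varpi|U|\,dx$, with

$$
\varpi(x)=e^{-x}\left[1+(\nu/4x)^{\nu/2}\right].
$$

This weight satisfies $-x\varpi'/\varpi\ge\nu/4$, so $\varpi(x/(1-y))\le(1-y)^{\nu/4}\varpi(x)$. The operators in Eq. (A2) therefore have norms ${\cal O}(1/\nu)$. Also $\|V_0\|\le2^{-\nu}\Gamma(\nu+1)$.

For large $\nu$ the iteration converges, and all terms beyond $U=-\bar{\cal B}V_0$ together contribute ${\cal O}(1/\nu)$ to $c$. Doing the $x$ integral in that term, with $\gamma=\bar\kappa^2y^2/4$, we find

$$
c=(1+g^2)\,\nu\,{\rm Re}\int_0^1dy\,(1-y)^\nu\,\frac{1+(2\nu+1)\gamma}{(1-\gamma)^{\nu+2}}+{\cal O}(1/\nu)=1+g^2+{\cal O}(1/d).
$$

**Large $g$.** Here we give the leading asymptotic term, without an error bound. Put $\psi=-(U'+\kappa U)$ and $\tilde\psi=-(V'+\bar\kappa V)$. On expressing $U$ and $V$ through these, the inner integrals in Eq. (A2) are elementary. The sum and difference of the two equations become

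$$
x\int_0^1dy\,\big[e^{-Q}\psi+e^{-\bar Q}\tilde\psi\big]=-V_0,
$$

$$
x\int_0^1dy\,\big[(1-\kappa y)e^{-Q}\psi-(1-\bar\kappa y)e^{-\bar Q}\tilde\psi\big]=V_0,
$$

with $\psi$ and $\tilde\psi$ evaluated at $x-xy$.

For $g\to+\infty$ the kernels confine $y=\eta/g$ to $\eta={\cal O}(1)$, and $Q\to i\eta x+\eta^2x/2$. The equations become convolutions on this short time scale. Their determinant is proportional to the density response of a free Maxwell gas, which has no zeros at real or growing frequencies. The solution therefore follows the source, $\psi(x-xy)\simeq\psi(x)e^{-i\eta x}$, and similarly for $\tilde\psi$.

Define $P_j=\int_0^\infty d\eta\,e^{-2ij\eta x-\eta^2x/2}$ for $j=0,1$. The two equations reduce to

$$
P_1\psi+P_0\tilde\psi=(P_1+i/x)\psi+(P_0+i/x)\tilde\psi=-gV_0/x .
$$

Thus $\tilde\psi=-\psi$ and $\psi=gV_0/[x(P_0-P_1)]$. Since $\int e^{-\kappa x}\psi\,dx=-2\kappa\int e^{-\kappa x}U\,dx$, and $c$ is even in $g$, Eq. (A3) gives $c\simeq c_d|g|$ with

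$$
c_d=\frac{2^{\nu+1}}{\Gamma(\nu)}\int_0^\infty dx\,x^{\nu-1}e^{-2x}\,{\rm Re}\,\frac1{P_0-P_1}. \tag{A4}
$$

This is positive because ${\rm Re}(P_0-P_1)=\sqrt{\pi/2x}\,(1-e^{-2x})>0$.

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] J. Das and M. Rao, Phys. Rev. E **57**, 5069 (1998); cond-mat/9709307.

[3] J. Das and M. Rao, *Dynamics of ordering of isotropic magnets*, cond-mat/9903052.

[4] G. F. Mazenko, Phys. Rev. B **42**, 4487 (1990); see Ref. [1] for vector order parameters.

[5] J. Das and M. Rao, Phys. Rev. E **62**, 1601 (2000).

[6] K. Kudo, arXiv:1602.06673; C. A. Woodson *et al.*, arXiv:2612.05974.

[7] Y. Chen, Math. Z. **201**, 69 (1989); F. Alouges and A. Soyeur, Nonlinear Anal. **18**, 1071 (1992).

[8] A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994).

[9] I. Proudman and W. H. Reid, Phil. Trans. R. Soc. A **247**, 163 (1954).

[10] A. J. Bray and J. G. Kissner, J. Phys. A **25**, 31 (1992).

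[11] M. Lakshmanan and K. Nakamura, Phys. Rev. Lett. **53**, 2497 (1984). For damped dynamics of $SU(M)$ coherent states see D. Dahlbom *et al.*, Phys. Rev. B **106**, 235154 (2022).

[12] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[13] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[14] A. B. Duncan, T. Lelièvre and G. A. Pavliotis, J. Stat. Phys. **163**, 457 (2016).

[15] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[16] T. J. Newman and A. J. Bray, J. Phys. A **23**, 4491 (1990).
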